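\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local reflexivity respecting families of subspaces]{Principle of local reflexivity\\ respecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oja's principle of local reflexivity respecting subspaces, known for one subspace and for nests, is extended to arbitrary families under a hypothesis which is also necessary. For a finite family containing none of Kleiner's five critical posets, the hypothesis means exactly that all subspaces obtained by sums and intersections are ranges of Tauberian operators. In particular, it suffices that they are closed. For each of the five posets, the principle can fail even if all these subspaces are complemented. We also show that the $\pi_1$-property does not pass from $X^*$ to $X$.
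\end{abstract}
\maketitle

\section{Introduction and the Main Results}

By the principle of local reflexivity (PLR) \cite{LR,JRZ}, a finite-dimensional subspace of $X^{**}$ can be moved almost isometrically into the Banach space $X$, keeping its points in $X$ and the values of finitely many functionals. Bellenot \cite{Be} showed that a closed subspace of $X$ can be respected in the process. Oja proved the following operator form. Here $\cF$ and $\cL$ stand for finite-rank and bounded operators, and the scalar field $\K$ is $\mathbb R$ or $\mathbb C$.

\begin{thm}[{\cite[Theorem 1.2]{O}}]\label{oja}
Let $U\subset X$ and $V\subset Y$ be closed subspaces of Banach spaces, and let $S\in\cF(X^{**},Y^{**})$ map $U^\pp$ into $V^\pp$. Given finite-dimensional subspaces $E\subset X^{**}$, $F\subset Y^*$ and $\eps>0$, there is $T\in\cF(X,Y)$ with $T(U)\subset V$ and
\begin{itemize}
\item[$1^\circ$] $\bigl|\|T\|-\|S\|\bigr|<\eps$,
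\item[$2^\circ$] $x^{**}(T^*y^*)=(Sx^{**})(y^*)$ for $x^{**}\in E$, $y^*\in F$,
\item[$3^\circ$] $T^{**}x^{**}=Sx^{**}$ whenever $x^{**}\in E$ and $Sx^{**}\in Y$,
\item[$4^\circ$] if $S|_E$ is injective, then so is $T^{**}|_E$, and $\|(T^{**}|_E)^{-1}\|<\|(S|_E)^{-1}\|+\eps$,
\item[$5^\circ$] if $X=Y$ and $S$ is a projection, then $T$ is a projection.
\end{itemize}
\end{thm}

Oja and Veidenberg \cite[Theorem 4.4]{OV} obtained a version for nests (chains of subspaces), under completeness assumptions on the nests of biannihilators. We ask which families of subspaces can be respected.

A restriction is needed already for two subspaces. Every non-reflexive $Y$ contains a bounded basic sequence $(y_n)$ on which some functional equals $1$ (see \cite{P}). Let $V$ and $W$ be the closed spans of $(y_{2n})$ and $(y_{2n}+y_{2n+1}/n)$. Then $V\cap W=\{0\}$, but a weak$^*$ cluster point of $(y_{2n})$ is a non-zero element of $V^\pp\cap W^\pp$. It is natural to hope that the only obstruction comes from sums which are not closed. We shall see that this is true for three subspaces and false for four, and we shall find all order types for which it is true.

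Fix an index set $I$. A \emph{system} is a finite-dimensional space $D$ with subspaces $D_i$, $i\in I$. Let $\cV=(V_i)_{i\in I}$ be a family of subspaces of a linear space $Y$. A \emph{morphism} from $D$ to $\cV$ is a linear map $T:D\to Y$ with $T(D_i)\subset V_i$ for all $i$. The space of morphisms is denoted by $H(D,\cV)$. For a Banach space $Y$, we use Dean's isometric identity $\cL(D,Y)^{**}=\cL(D,Y^{**})$ \cite{D}, and write $\cV^\perp=(V_i^\perp)_{i\in I}$.

\begin{defn}\label{reg}
A family $\cV$ of closed subspaces of a Banach space $Y$ is \emph{regular at} a system $D$ if the following holds. Whenever $S\in\cL(D,Y^{**})$, $G\subset Y$ is a finite-dimensional subspace, and $S(D_i)\subset V_i^\pp+G$ for all $i$, one has
\[
S\in\cL(D,Y)+H(D,\cV)^\pp .
\]
The family is \emph{regular} if it is regular at every system.
\end{defn}

\begin{thm}[PLR respecting families]\label{plr}
Let $\cU=(U_i)_{i\in I}$ and $\cV=(V_i)_{i\in I}$ be families of closed subspaces of Banach spaces $X$ and $Y$, with $\cU^\perp$ and $\cV$ regular. Let $S\in\cF(X^{**},Y^{**})$ satisfy $S(U_i^\pp)\subset V_i^\pp$ for all $i$. Given finite-dimensional subspaces $E\subset X^{**}$, $F\subset Y^*$ and $\eps>0$, there is $T\in\cF(X,Y)$ with $T(U_i)\subset V_i$ for all $i$ which satisfies $1^\circ$--$5^\circ$.

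Conversely, if this conclusion holds for a given $\cV$ and all families $\cU$ in finite-dimensional spaces, then $\cV$ is regular. If it holds for a given $\cU$ and all families $\cV$ in finite-dimensional spaces, then $\cU^\perp$ is regular.
\end{thm}

The companion result \cite[Theorem 1.3]{O} extends with no assumption on $\cU$.

\begin{thm}\label{conj}
Let $\cU$ and $\cV$ be families of closed subspaces of $X$ and $Y$, with $\cV$ regular. Let $S\in\cF(Y^*,X^*)$ satisfy $S(V_i^\perp)\subset U_i^\perp$ for all $i$. Given a finite-dimensional subspace $F\subset Y^*$ and $0<\eps<1$, there is $T\in\cF(X,Y)$ with $T(U_i)\subset V_i$ for all $i$ and
\begin{itemize}
\item[$1^\circ$] $(1-\eps)\|S^*x^{**}\|\le\|T^{**}x^{**}\|\le(1+\eps)\|S^*x^{**}\|$ for all $x^{**}\in X^{**}$,
\item[$2^\circ$] $T^*|_F=S|_F$ and $\ran T^*=\ran S$,
\item[$3^\circ$] $T^{**}x^{**}=S^*x^{**}$ whenever $S^*x^{**}\in Y$.
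\end{itemize}
If $X=Y$ and $S$ is a projection, then $T$ can be taken to be a projection.
\end{thm}

Most of our work goes into deciding which families are regular. Let $W=\ran A$, where $A\in\cL(Z,Y)$ and $Z$ is a Banach space. We call the operator range $W$ a \emph{Tauberian range} if
\[
(A^{**})^{-1}(Y)=Z+(\ker A)^\pp,
\]
that is, if the induced injection $Z/\ker A\to Y$ is Tauberian. By the closed graph theorem, this depends only on $W$. Closed subspaces are Tauberian ranges. By \cite{KW}, the condition can be tested without biduals: if $W$ carries the norm of $Z/\ker A$, then every bounded sequence in $W$ which converges in $Y$ must converge weakly in $W$.

Now let $I$ be a poset, and let $\cV$ be \emph{increasing}: $V_i\subset V_j$ for $i\le j$. (Any set of subspaces is an increasing family, indexed by itself.) For a non-empty chain $J\subset I$, put $V_J=\bigcap_{j\in J}V_j$, and consider the condition
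\begin{equation}\label{chain}
\bigcap_{j\in J}V_j^\pp=V_J^\pp\quad\text{for every non-empty chain }J\subset I.
\end{equation}
Let $\lat\cV$ be the lattice generated by the $V_J$ under finite intersections and algebraic sums. A subspace of $Y$ is \emph{definable} if it equals $\{Td:T\in H(D,\mathcal W)\}$ for a finite family $\mathcal W$ of the spaces $V_J$, a system $D$, and $d\in D$. For finite $I$, condition \eqref{chain} is automatic, and the $V_J$ are just the $V_i$.

Write $(n_1,\dots,n_r)$ for the disjoint union of mutually incomparable chains with $n_1,\dots,n_r$ elements. Let $N$ be the four-element poset $a<b>c<e$. The \emph{critical posets} of Kleiner \cite{K} are
\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).
\]
Subposets always carry the induced order. By Dilworth's theorem, a poset containing no critical poset is a union of three chains.

\begin{thm}\label{crit}
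Let the poset $I$ be a union of finitely many chains, and let $\cV$ be an increasing family of closed subspaces of a Banach space.

{\rm(a)} $\cV$ is regular if and only if \eqref{chain} holds and every definable subspace is a Tauberian range.

{\rm(b)} Suppose that $I$ contains no critical poset, or that $\lat\cV$ is distributive. Then $\cV$ is regular if and only if \eqref{chain} holds and every member of $\lat\cV$ is a Tauberian range.
\end{thm}

Let us illustrate part (b). A single subspace is regular, which gives Theorem~\ref{oja}. A nest is regular exactly when \eqref{chain} holds. This covers the nests of \cite{OV} and shows what is necessary there. Two subspaces form a regular family exactly when their sum is a Tauberian range. The criterion also applies to any two nests, and to any nest together with two further subspaces.

If $U+W$ is closed, then $U^\perp+W^\perp=(U\cap W)^\perp$. Moreover, each critical poset is isomorphic to its opposite. Hence Theorems \ref{plr} and \ref{crit} give the following.

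\begin{cor}\label{closed}
Let $\cU$ and $\cV$ be finite families such that $\lat\cU$ and $\lat\cV$ consist of closed subspaces. Suppose that each of the two families either contains no critical poset under inclusion or generates a distributive lattice. Then the conclusion of Theorem~\ref{plr} holds.
\end{cor}

The last assumption is automatic for three subspaces. For four it cannot be omitted. In $\ell_1\oplus\ell_1$, take the two coordinate subspaces, the diagonal, and the graph of $A=\operatorname{diag}(2+1/n)$. These are pairwise complementary. A weak$^*$ cluster point $z\ne0$ of the unit vectors satisfies $A^{**}z=2z$, whereas $2$ is not an eigenvalue of $A$. So the only map from $\spn\{(z,0),(0,z)\}$ into $\ell_1\oplus\ell_1$ that respects all four subspaces is zero.

Our last main result shows that the range of posets in Theorem~\ref{crit}(b) is exact, and that the tests in Definition~\ref{reg} are independent. A non-zero system is \emph{indecomposable} if it is not a direct sum of two non-zero systems. An increasing system $D$ is \emph{trivial} if $\dim D=1$ and $\{i:D_i\neq0\}$ is empty or has a least element.

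\begin{thm}\label{sharp}
{\rm(a)} If $I$ contains a critical poset, then there is a non-regular increasing family $\cV$ in $\ell_1$ which satisfies \eqref{chain} and for which all members of $\lat\cV$ are complemented.

{\rm(b)} Let $I$ be a finite poset. An increasing family is regular if and only if it is regular at every non-trivial indecomposable increasing system. Every set of isomorphism classes of such systems is, for some increasing family, exactly the set of those at which regularity fails.
\end{thm}

Sections 2 and 3 contain the proofs of Theorems \ref{plr} and \ref{conj}. Theorems \ref{crit} and \ref{sharp} are proved in Sections 4 and 5. Section 6 concerns approximation properties. There we also answer a question recorded in \cite[Section 4]{O}: the $\pi_\lambda$-property of $X^*$ does not imply that of $X$.

Our arguments draw on several sources. Behrends \cite[Theorem 2.3]{B} characterized, by a weak$^*$ continuity condition, when finitely many linear constraints can be imposed on the local reflexivity operators of one given finite-dimensional subspace. For finite $I$, our Main Lemma is essentially a reformulation of that result. To decide when such a condition holds, we pass to $Y^{**}/Y$, as in Yang \cite{Y}, and use the representation theory of posets (see \cite{S}). Section 4 uses the differentiation algorithm of Nazarova and Roiter \cite{NR}. The systems in Section 5 are suggested by Tits' parameter count and by the almost split sequences of Auslander and Reiten.

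\section{The Main Lemma}

\begin{lem}[Main Lemma]\label{main}
For a family $\cV$ of closed subspaces of $Y$, the following are equivalent.

{\rm(a)} $\cV$ is regular.

{\rm(b)} For all finite-dimensional subspaces $E\subset Y^{**}$, $F\subset Y^*$ and $\eps>0$, there is a linear map $R:E\to Y$ with $R(E\cap V_i^\pp)\subset V_i$ for all $i$ and
\begin{itemize}
\item[$1^\circ$] $(1-\eps)\|e\|\le\|Re\|\le(1+\eps)\|e\|$ for $e\in E$,
\item[$2^\circ$] $f(Re)=e(f)$ for $e\in E$, $f\in F$,
\item[$3^\circ$] $Re=e$ for $e\in E\cap Y$.
\end{itemize}

{\rm(c)} Statement {\rm(b)} holds with $1^\circ$ omitted.
\end{lem}

In particular, regularity depends only on the set $\{V_i:i\in I\}$, and passes to subfamilies.

\begin{proof}
(a)$\Rightarrow$(b). Put $G=E\cap Y$ and $E_i=E\cap V_i^\pp$. Write $E=G\oplus D$, let $p$ be the projection onto $D$ along $G$, and put $D_i=p(E_i)\subset V_i^\pp+G$. By (a), the inclusion $D\to Y^{**}$ equals $T_0+S_0$, where $T_0\in\cL(D,Y)$ and $S_0\in H(D,\cV)^\pp$. Let
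\[
H=\{Tp:T\in H(D,\cV)\}\subset\cL(E,Y),\qquad R_0=(\mathrm{id}-p)+T_0p\in\cL(E,Y).
\]
The inclusion $j:E\to Y^{**}$ satisfies $j-R_0=S_0p\in H^\pp$. Members of $H^\pp$ vanish on $G$ and map $E_i$ into $V_i^\pp$. Since $V_i^\pp\cap Y=V_i$, every $R\in R_0+H$ satisfies $3^\circ$ and maps $E_i$ into $V_i$.

Enlarge $F$ so that $\sup_{f\in B_F}|e(f)|\ge(1-\eps)\|e\|$ on $E$. Let $\Gamma\subset\cL(E,Y)^*$ be spanned by the functionals $R\mapsto f(Re)$, $e\in E$, $f\in F$. As $\dim\Gamma<\infty$, the spaces $H$ and $H^\pp$ induce the same functionals on $\Gamma$. After adding a member of $H$ to $R_0$, we may therefore assume that $j-R_0$ vanishes on $\Gamma$.

Let $H_0$ consist of the members of $H$ annihilated by $\Gamma$. The space $H^\perp+\Gamma$ is weak$^*$ closed, so it equals $H_0^\perp$. Thus $R_0$ and $j$ agree on $H_0^\perp$, and $\dist(R_0,H_0)\le\|j\|\le1$. Choose $R\in R_0+H_0$ with $\|R\|\le1+\eps$. It satisfies $2^\circ$, which gives the lower bound in $1^\circ$.

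(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $D,S,G$ be as in Definition~\ref{reg}. Put $E=S(D)+G$, and for each $F$ choose $R_F$ by (c). If $d\in D_i$, then $Sd=v+g$ with $v\in E\cap V_i^\pp$ and $g\in G$. Hence $R_FSd\in V_i+g$ for every $F$. Fixing $F_0$, we get $R_FS-R_{F_0}S\in H(D,\cV)$. Since $R_FS\to S$ weak$^*$ as $F$ increases, $S-R_{F_0}S\in H(D,\cV)^\pp$.
\end{proof}

\section{Proofs of Theorems \ref{conj} and \ref{plr}}

\begin{proof}[Proof of Theorem \ref{conj}]
Write $Sy^*=\sum_{k=1}^n y_k^{**}(y^*)x_k^*$, with both $(y_k^{**})$ and $(x_k^*)$ linearly independent. If $X=Y$, enlarge $F$ to contain all $x_k^*$. Apply Lemma~\ref{main} to $E=\ran S^*=\spn\{y_k^{**}\}$, and put
\[
Tx=RS^*x=\sum_{k=1}^n x_k^*(x)Ry_k^{**},\qquad x\in X.
\]
Since $S^*(U_i)\subset E\cap V_i^\pp$, we have $T(U_i)\subset V_i$. The identity $T^{**}=RS^*$ gives $1^\circ$ and $3^\circ$. The vectors $Ry_k^{**}$ are linearly independent, and $T^*y^*=\sum_k y^*(Ry_k^{**})x_k^*$. This gives $2^\circ$. If $S$ is a projection, then $x_l^*(Ry_k^{**})=y_k^{**}(x_l^*)=\delta_{kl}$, so $T$ is a projection.
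\end{proof}

\begin{proof}[Proof of Theorem \ref{plr}]
(a) Following \cite{O}, we use Theorem~\ref{conj} twice, with a small $\delta$ in place of $\eps$. Regularity of $\cU^\perp$ gives $Q\in\cF(Y^*,X^*)$ with $Q(V_i^\perp)\subset U_i^\perp$ and $Q^*|_E=S|_E$. Regularity of $\cV$ then gives $T\in\cF(X,Y)$ with $T(U_i)\subset V_i$, $T^*|_F=Q|_F$, and $T^{**}x^{**}=Q^*x^{**}$ whenever $Q^*x^{**}\in Y$. So $2^\circ$ and $3^\circ$ hold. Both steps preserve projections, which gives $5^\circ$. Finally,
\[
(1-\delta)^2\|S\|\le\|T\|\le(1+\delta)^2\|S\|,\qquad \|T^{**}e\|\ge(1-\delta)\|Se\|\quad(e\in E).
\]
These imply $1^\circ$ and $4^\circ$ for small $\delta$.

(b) For the necessity of the condition on $\cV$, take $X=E\subset Y^{**}$, $U_i=E\cap V_i^\pp$, and the inclusion as $S$. The conclusion gives Lemma~\ref{main}(c).

(c) For the necessity of the condition on $\cU^\perp$, let $B\in\cL(D,X^{***})$ map each $D_i$ into $U_i^{\perp\perp\perp}+X^*$. The canonical projection $P:X^{***}\to X^*$ maps $U_i^{\perp\perp\perp}$ into $U_i^\perp$. Hence $B_0=B-PB$ maps $D_i$ into $U_i^{\perp\perp\perp}$. Take $Y=D^*$ and $V_i=D_i^\perp$, and define $S:X^{**}\to D^*$ by $(Sx^{**})(d)=(B_0d)(x^{**})$. Then $S(U_i^\pp)\subset V_i$.

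For every finite-dimensional $E\subset X^{**}$, the conclusion with $F=D$ gives $T^*\in H(D,\cU^\perp)$ such that $x^{**}(T^*d)=(B_0d)(x^{**})$ for $x^{**}\in E$ and $d\in D$. Hence $B_0\in H(D,\cU^\perp)^\pp$, and $B=PB+B_0$ has the required form.
\end{proof}

\section{Proof of Theorem \ref{crit}}

Let $q$ be the quotient map of $Y^{**}$ onto $\wt Y=Y^{**}/Y$. For an operator range $W=\ran A\subset Y$, put $\wt W=q(\ran A^{**})$. By the closed graph theorem, $\wt W$ does not depend on $A$. If $W$ is closed, then $\wt W=q(W^\pp)$. For $B\in\cL(Y,Y_1)$, let $\wt B:\wt Y\to\wt Y_1$ be induced by $B^{**}$.

\begin{lem}\label{tilde}
Let $V,W\subset Y$ be operator ranges and $B\in\cL(Y,Y_1)$. Then $V+W$, $V\cap W$ and $B(W)$ are operator ranges, and
\begin{itemize}
\item[$1^\circ$] $\wt{V+W}=\wt V+\wt W$ and $\wt{B(W)}=\wt B(\wt W)$,
\item[$2^\circ$] $\wt{V\cap W}=\wt V\cap\wt W$ if $V+W$ is a Tauberian range.
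\end{itemize}
\end{lem}

\begin{proof}
Let $V=\ran A_1$ and $W=\ran A_2$, where $A_k\in\cL(Z_k,Y)$. Then $V+W$ is the range of $A(z_1,z_2)=A_1z_1-A_2z_2$, and $B(W)=\ran BA_2$. This gives $1^\circ$, so $W\mapsto\wt W$ is monotone. The space $V\cap W$ is the image of $\ker A$ under $(z_1,z_2)\mapsto A_1z_1$.

Suppose that $qA_1^{**}z_1^{**}=qA_2^{**}z_2^{**}$, that is, $A^{**}(z_1^{**},z_2^{**})\in Y$. If $V+W$ is Tauberian, then $(z_1^{**},z_2^{**})\in(Z_1\oplus Z_2)+(\ker A)^\pp$. Hence $qA_1^{**}z_1^{**}\in\wt{V\cap W}$.
\end{proof}

We identify $\cL(D,Y)^{**}/\cL(D,Y)$ with $\cL(D,\wt Y)$. For finite $I$, regularity at $D$ then says precisely that
\begin{equation}\label{lift}
\text{every morphism from $D$ to $(\wt V_i)_{i\in I}$ belongs to }\wt{H(D,\cV)}.
\end{equation}
If $\cV$ is increasing, then replacing $D_i$ by $\sum_{j\le i}D_j$ does not change the morphisms. So it suffices to consider increasing systems.

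\begin{lem}\label{def}
A finite family $\cV$ of closed subspaces is regular if and only if all definable subspaces are Tauberian ranges. The members of $\lat\cV$ are definable.
\end{lem}

\begin{proof}
(a) Call a subspace of $Y^n$ definable if it has the form
\[
\{(Td_1,\dots,Td_n):T\in H(D,\cV)\}.
\]
Take two such subspaces, given by $(D,(d_k))$ and $(C,(c_k))$. Their sum is given by $D\oplus C$ and the vectors $(d_k,c_k)$. Their intersection is given by the quotient of $D\oplus C$ by $\spn\{(d_k,-c_k)\}$ and the classes of $(d_k,0)$. (A quotient of a system carries the images of its subspaces.) So the definable subspaces of $Y^n$ form a lattice. For $n=1$ it contains each $V_i$.

(b) Let $\cV$ be regular, $H=H(D,\cV)$, and $d\in D$. Let $A:H\to Y$ be the evaluation at $d$. Suppose that $S\in H^\pp=H^{**}$ and $A^{**}S=Sd\in Y$. Take the operators $R_F$ of Lemma~\ref{main} on $E=S(D)$. Then $R_FS\in H$, $R_FSd=Sd$, and $R_FS\to S$ weak$^*$. Hence $S-R_{F_0}S\in(\ker A)^\pp$ for any fixed $F_0$, and $\ran A$ is Tauberian.

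(c) Suppose that all definable subspaces of $Y$ are Tauberian. We first prove the same for $Y^n$. Put $H_k=\{T\in H(D,\cV):Td_1=\dots=Td_k=0\}$. The evaluation at $d_{k+1}$ on $H_k$ has kernel $H_{k+1}$. Its range is definable, by means of $D/\spn\{d_1,\dots,d_k\}$. Therefore every $S\in H_k^\pp$ with $Sd_{k+1}\in Y$ lies in $H_k+H_{k+1}^\pp$. Applying this $n$ times, we see that every $S\in H_0^\pp$ with $Sd_1,\dots,Sd_n\in Y$ lies in $H_0+H_n^\pp$, as required.

Now identify $\cL(D,Y)$ with $Y^n$, where $n=\dim D$. Then $H(D,\cV)$ is a finite intersection of definable subspaces $\{T:Td\in V_i\}$, $d\in D_i$. The operation $W\mapsto\wt W$ takes such a subspace to $\{g:gd\in\wt V_i\}$. By Lemma~\ref{tilde}, it preserves finite intersections of definable subspaces. This proves \eqref{lift}.
\end{proof}

We need two algebraic results. First, let $\nu(I)$ be the number of isomorphism classes of indecomposable increasing systems over a finite poset $I$. Kleiner's theorem (\cite{K}, \cite[Theorem 10.1]{S}) states that, over any field, \emph{$\nu(I)$ is finite if and only if $I$ contains no critical poset}.

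Second, if finitely many subspaces of a linear space generate a distributive lattice, then there is an \emph{adapted} Hamel basis: each of the subspaces is spanned by a part of it. This applies, in particular, to a union of two finite chains (see \cite[Chapter 1, Sections 6--7]{PP}).

\begin{lem}\label{key}
Let $\mathcal M$ be a set of Tauberian ranges in $Y$, closed under sums and intersections of two members. Let $Z\in\mathcal M$, let $I$ be a finite poset, and let $(V_i)_{i\in I}$ be an increasing family of members of $\mathcal M$ contained in $Z$. Suppose that $\nu(I)<\infty$, or that the $V_i$ generate a distributive lattice. For an increasing system $D$, put
\[
H=\{T\in\cL(D,Y):T(D)\subset Z,\ T(D_i)\subset V_i\text{ for all }i\}.
\]
Then $\wt H$ is the space of all morphisms $g:D\to\wt Z$ from $D$ to $(\wt V_i)$.
\end{lem}

\begin{proof}
The space $H$ is a finite intersection of operator ranges, hence an operator range. By Lemma~\ref{tilde}, applied to evaluations, the members of $\wt H$ are morphisms into $\wt Z$. By the same lemma, $W\mapsto\wt W$ is a lattice homomorphism on $\mathcal M$.

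(a) \emph{Morphisms of rank one belong to $\wt H$.} Let $\varphi\otimes\eta$ be one, where $\varphi\in D^*$. Let $W$ be the intersection of $Z$ with those $V_i$ for which $\varphi|_{D_i}\ne0$. Then $\eta\in\wt W$. The operator $y\mapsto\varphi\otimes y$ maps $W$ into $H$, so $\varphi\otimes\eta\in\wt H$.

If the $V_i$ generate a distributive lattice, then $\wt Z$ has a basis adapted to the $\wt V_i$. Expanding a morphism in this basis writes it as a finite sum of rank-one morphisms. This settles the distributive case, and also the case $I=\emptyset$. For the rest we use induction on $\nu(I)$. Parts (b) and (c) below are the Nazarova--Roiter differentiation \cite{NR}, with proofs included for completeness.

(b) \emph{The derived poset.} Fix a maximal element $a\in I$ and put $\Omega=\{i:i\not\le a\}$. The elements of $\Omega$ are incomparable with $a$, and $I$ has no four-element antichain. So $\Omega$ is a union of two chains. Let $\Pi$ be the set of two-element antichains in $\Omega$, and let $I'$ consist of $\Pi$ and the singletons $\{i\}$, $i\ne a$. Write $\alpha\le\beta$ if each element of $\alpha$ is below or equal to an element of $\beta$. Define increasing families over $I'$, in $D'=D_a$ and in $V_a$, by
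\[
D'_\alpha=D_a\cap\sum_{i\in\alpha}D_i,\qquad V'_\alpha=V_a\cap\sum_{i\in\alpha}V_i\in\mathcal M.
\]

We claim that $\nu(I')<\nu(I)$. Let $B$ be an increasing system over $I'$. Put $C=B\oplus\bigoplus_{\alpha\in\Pi}B_\alpha$, and let $\iota_\alpha$ embed $B_\alpha$ as the summand with index $\alpha$. For $\alpha=\{i,j\}\in\Pi$, listed in either order, put
\[
C_{\alpha,i}=\iota_\alpha(B_\alpha),\qquad C_{\alpha,j}=\{b+\iota_\alpha b:b\in B_\alpha\}.
\]
Let $C_a=B$. For $l\ne a$, let $C_l$ be the sum of $B_{\{l\}}$ and all $C_{\alpha,i}$ with $i\le l$. This is an increasing system over $I$. Comparing components in the summands, we get
\[
C'_\beta=\sum_{l\in\beta}B_{\{l\}}+\sum_{\alpha\in\Pi,\ \alpha\le\beta}B_\alpha=B_\beta .
\]
Thus $C'=B$. The operation $C\mapsto C'$ preserves direct sums, so every indecomposable $B$ is isomorphic to $C'$ for some indecomposable $C$. On the other hand, $C'=0$ for the one-dimensional system whose subspaces are all zero. The claim follows.

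(c) \emph{Every morphism $T':D_a\to V_a$ from $D'$ to $(V'_\alpha)$ extends to a member of $H$.} Take a Hamel basis $(z_\gamma)$ of $Z$ adapted to the $V_i$, $i\in\Omega$. Write $T'=\sum_\gamma\varphi_\gamma\otimes z_\gamma$, a finite sum with $\varphi_\gamma\in D_a^*$.

Fix $\gamma$ in this sum. Let $J=\{i\in\Omega:z_\gamma\notin V_i\}$, and let $\alpha$ be the set of maximal elements of $J$. If $J\neq\emptyset$, then $\alpha\in I'$ and $D_a\cap\sum_{i\in J}D_i=D'_\alpha$. The operator $T'$ maps this space into $\sum_{i\in\alpha}V_i$, where the coordinate with index $\gamma$ vanishes. Hence, whether or not $J$ is empty, $\varphi_\gamma$ extends to $\psi_\gamma\in D^*$ vanishing on $\sum_{i\in J}D_i$.

The extension $T=\sum_\gamma\psi_\gamma\otimes z_\gamma$ maps $D_i$ into $V_i$ for $i\in\Omega$, by construction. For $i\le a$ we have $D_i\subset D_a$ and $T(D_i)=T'(D_i)\subset V_i$.

(d) \emph{The induction step.} Let $g:D\to\wt Z$ be a morphism, and let $H'$ be the space of the morphisms considered in (c). The restriction $g|_{D_a}$ takes values in $\wt V_a$ and maps $D'_\alpha$ into
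\[
\wt V_a\cap\sum_{i\in\alpha}\wt V_i=\wt{V'_\alpha}.
\]
By (b) and the induction hypothesis, $g|_{D_a}\in\wt{H'}$. By (c), restriction to $D_a$ maps $H$ onto $H'$, hence $\wt H$ onto $\wt{H'}$. After subtracting a member of $\wt H$, we may thus assume that $g$ vanishes on $D_a$.

The non-zero images of the $D_i$ in $D/D_a$ form two chains. So $D/D_a$ has an adapted basis $(b_r)$, with coordinate functionals $\varphi_r$. Each term of $g=\sum_r\varphi_r\otimes g(b_r)$ is a morphism, and $g\in\wt H$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\cV$ be regular, let $J$ be a non-empty chain, and let $y^{**}\in\bigcap_{j\in J}V_j^\pp$. Take $D=\K$, with $D_i=\K$ for $i\in J$ and $D_i=0$ otherwise. Regularity at $D$ gives $y^{**}=y+v$ with $y\in Y$ and $v\in V_J^\pp$. Then $y\in Y\cap\bigcap_jV_j^\pp=V_J$, which proves \eqref{chain}. The operators $R$ of Lemma~\ref{main} map $E\cap V_J^\pp$ into $V_J$, so the family of all $V_J$ is regular. Lemma~\ref{def} now gives the necessity in both (a) and (b).

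For finite $I$, the sufficiency follows from Lemma~\ref{def}, and from Lemma~\ref{key} with $Z=Y$ and $\mathcal M=\lat\cV\cup\{Y\}$. For general $I$, we verify Lemma~\ref{main}(b). Fix a finite-dimensional $E\subset Y^{**}$. Along a chain, $E\cap V_i^\pp$ takes finitely many values. So $I$ is covered by a finite set $\mathcal J$ of non-empty chains on each of which $E\cap V_i^\pp$ is constant. By \eqref{chain},
\[
E\cap V_i^\pp=E\cap V_J^\pp\quad\text{and}\quad V_J\subset V_i\qquad(i\in J\in\mathcal J).
\]
It is therefore enough to know that the finite family $(V_J)_{J\in\mathcal J}$ is regular. In (a), and in the distributive case of (b), this has already been shown.

Suppose that $I$ contains no critical poset. Write $J\preceq J'$ if every element of $J'$ dominates an element of $J$. This is a preorder, and it implies $V_J\subset V_{J'}$. Keep one chain from each equivalence class, so that $\mathcal J$ becomes a poset. Choose $i_J\in J$ successively, treating larger members of $\mathcal J$ first, so that
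\begin{itemize}
\item $i_J\le i_{J'}$ whenever $J\prec J'$;
\item $i_J$ dominates no element of $J''$ whenever $J''\not\preceq J$.
\end{itemize}
Each of these finitely many requirements holds on a non-empty initial segment of $J$, so the choice is possible. Then $J\mapsto i_J$ is an order embedding of $\mathcal J$ into $I$. Hence $\mathcal J$ contains no critical poset, and the finite case applies.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Both parts use the same construction. Let $I$ be finite, let $K$ and $E$ be systems, and let $\gamma_i:E_i\to K$ be linear maps. In $M=K\oplus E$, consider
\[
M_i(t)=\{(x+t\gamma_ie,e):x\in K_i,\ e\in E_i\},\qquad0\le t\le1,
\]
and put
\begin{equation}\label{model}
Y=\ell_1(M),\qquad V_i=\{(m_n)\in Y:m_n\in M_i(1/n)\text{ for all }n\}.
\end{equation}
If $M\ne0$, then $Y$ is isomorphic to $\ell_1$.

\begin{lem}\label{fail}
Suppose that no linear map $A:E\to K$ satisfies $(A-\gamma_i)(E_i)\subset K_i$ for all $i$. Then the family \eqref{model} is not regular at $E$.
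\end{lem}

\begin{proof}
Let $\mathcal B$ consist of the endomorphisms $B$ of the system $E$ for which some $A$ satisfies $(A-\gamma_iB)(E_i)\subset K_i$ for all $i$. It is a linear space which does not contain the identity. Define $\sigma:Y\to E$ by $\sigma((x_n,e_n)_n)=\sum_ne_n$. If $T\in H(E,\cV)$ has coordinates $(A_n,B_n)$, then $B_n\in\mathcal B$, as the map $nA_n$ shows. Hence $\sigma T\in\mathcal B$. By weak$^*$ continuity, $\sigma^{**}S\in\mathcal B$ for all $S\in H(E,\cV)^\pp$.

Let $S_ne$ have $(0,e)$ in the $n$th place and zeros elsewhere. Let $S$ be a weak$^*$ cluster point of $(S_n)$. For $e\in E_i$ we have $\dist(S_ne,V_i)\to0$, so $S(E_i)\subset V_i^\pp$. Since $\sigma^{**}S$ is the identity, $S\notin H(E,\cV)^\pp$. If $S=T+S_0$ with $T\in\cL(E,Y)$ and $S_0\in H(E,\cV)^\pp$, then $T(E_i)\subset V_i^\pp\cap Y=V_i$. This would give $S\in H(E,\cV)^\pp$.
\end{proof}

Note that for this $S$ even assertion $2^\circ$ of Theorem~\ref{oja} alone cannot be achieved by operators respecting the subspaces.

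\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)}]
We may assume that $I$ itself is critical. Indeed, a family indexed by a critical subposet $Q$ extends to $I$ by $V_i=\bigcap\{V_l:l\in Q,\ l\ge i\}$, the empty intersection being $Y$. The extension takes finitely many values, so it satisfies \eqref{chain}.

\emph{Step 1: generic subspaces.} Take $d$ from the table below. Let $t_1,\dots,t_{d^2}$ be algebraically independent real numbers, and let $\mathbb F=\mathbb Q(t_1,\dots,t_{d^2})$. We construct an increasing family of subspaces $L_i\subset\mathbb F^d$, one at a time.

Each new space $L$ is placed between spaces $L^-\subset L^+$, each of which is $0$, $\mathbb F^d$, or already constructed. Choose a basis $\{u_r\}\cup\{w_s\}$ of $L^+$ modulo $L^-$ whose coordinates are rational functions of the parameters used so far. Put
\begin{equation}\label{generic}
L=L^-+\spn\Bigl\{u_r+\sum_st_{rs}w_s\Bigr\}_r,
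\end{equation}
where the $t_{rs}$ are distinct parameters from our list, not used before. There are $(\dim L-\dim L^-)(\dim L^+-\dim L)$ of them. Chains are built from the bottom, with $L^+=\mathbb F^d$, and with the following dimensions.
\[
\begin{array}{c|c|c|c}
I&d&\text{dimensions}&\text{parameters}\\ \hline
(1,1,1,1)&2&(1),(1),(1),(1)&1+1+1+1\\
(2,2,2)&3&(1,2),(1,2),(1,2)&3+3+3\\
(1,3,3)&4&(2),(1,2,3),(1,2,3)&4+6+6\\
(1,2,5)&6&(3),(2,4),(1,2,3,4,5)&9+12+15\\
(N,4)&5&\text{see below},\ (1,2,3,4)&15+10
\end{array}
\]
For $N$, choose in turn $L_b$ of dimension $4$, $L_a\subset L_b$ of dimension $2$, $L_c\subset L_b$ of dimension $1$, and $L_e\supset L_c$ of dimension $3$. This takes $4+4+3+4=15$ parameters. In every case exactly $d^2$ parameters are used. Let $E=\K^d$, and let $E_i$ be the $\K$-span of $L_i$.

\emph{Step 2: a derivation.} We claim that for at least one derivation $\partial=\partial/\partial t_l$ of $\mathbb F$, acting entrywise, there is no matrix $A\in M_d(\K)$ with
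\begin{equation}\label{conn}
Av-\partial v\in E_i\qquad(i\in I,\ v\in L_i).
\end{equation}
Otherwise, take such a matrix $A_l$ for each $l$. Modulo the scalar matrices, $M_d(\K)$ has dimension $d^2-1$. So some non-trivial combination $\sum c_lA_l$ is scalar. Then the derivation $\delta=\sum c_l\,\partial/\partial t_l:\mathbb F\to\K$ satisfies $\delta(L_i)\subset E_i$ for all $i$.

Suppose that $\delta$ annihilates the parameters used before step \eqref{generic}. Then
\[
\delta\Bigl(u_r+\sum_st_{rs}w_s\Bigr)=\sum_s(\delta t_{rs})w_s
\]
lies in the $\K$-span of $L$. The $w_s$ are linearly independent modulo this span, so $\delta t_{rs}=0$. By induction, $c_l=\delta t_l=0$ for all $l$, a contradiction. Fix $\partial$ as in the claim.

\emph{Step 3: the family.} Take $K=E$ as systems. Choose idempotents $p_i\in M_d(\mathbb F)$ with range $L_i$, and let $\gamma_i=(\partial p_i)|_{E_i}$. For $v\in L_i$ we have $\partial v=\partial(p_iv)=\gamma_iv+p_i\partial v$. So a map $A$ as in Lemma~\ref{fail} would satisfy \eqref{conn}. Hence the family \eqref{model} is not regular.

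For $p\in M_d(\mathbb F)$, define $\rho(p)\in\cL(Y,Y)$ by
\[
\rho(p)(x_n,e_n)_n=\bigl(px_n+n^{-1}(\partial p)e_n,\ pe_n\bigr)_n .
\]
By the Leibniz rule, $\rho$ is a unital ring homomorphism. For a subspace $L\subset\mathbb F^d$, put $V(L)=\ran\rho(p)$, where $p$ is an idempotent with range $L$. This is a complemented subspace of $Y$. It does not depend on $p$, since two choices satisfy $pp'=p'$ and $p'p=p$.

Any two subspaces $L,L'$ are ranges of commuting idempotents $p,p'$. Considering $pp'$ and $p+p'-pp'$, we get
\[
V(L\cap L')=V(L)\cap V(L'),\qquad V(L+L')=V(L)+V(L').
\]
On the $n$th summand, $\rho(p_i)$ is an idempotent of trace $2\dim E_i=\dim M_i(1/n)$ which maps $E_i\oplus E_i$ onto $M_i(1/n)$. Thus $V(L_i)=V_i$. So $\cV$ is increasing, and every member of $\lat\cV$ has the form $V(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(b)}]
A family is regular at a direct sum if and only if it is regular at each summand. An increasing family is regular at a trivial system, since the space of morphisms is then $Y$ or a single $V_i$. This proves the first assertion. Now fix a non-trivial indecomposable increasing system $E$.

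\emph{Step 1: an extension of $E$.} Let $M=\bigoplus_{j\in I}E_j$, and define $\pi:M\to E$ by $\pi m=\sum_jm_j$. The subspaces
\[
M_i=\{m:\pi m\in E_i,\ m_j=0\text{ for all }j\ge i\}
\]
make $M$ an increasing system and $\pi$ a morphism. Let $D$ be an increasing system. We claim that a morphism $g:D\to E$ lifts through $\pi$ to a morphism $D\to M$ if and only if
\begin{equation}\label{trace}
\tr(gh)=0\quad\text{for every morphism }h:E\to D.
\end{equation}
Under trace duality, the annihilator of $\{h:h(E_j)\subset D_j\}$ consists of the maps $D\to E_j$ which vanish on $D_j$. So \eqref{trace} means that $g=\sum_jg_j$, with $g_j:D\to E_j$ and $g_j|_{D_j}=0$. As $D$ is increasing, this says exactly that $(g_j)_j$ is a morphism lifting $g$.

In particular, the identity of $E$ does not lift. Let $D$ be indecomposable and not isomorphic to $E$. By Fitting's lemma, each $gh$ in \eqref{trace} is nilpotent or invertible. If it were invertible, $E$ would be isomorphic to a direct summand of $D$. So \eqref{trace} holds, and every morphism $D\to E$ lifts. Taking trivial systems for $D$, we see that $\pi(M)=E$ and $\pi(M_i)=E_i$.

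Put $K=\ker\pi$ and $K_i=K\cap M_i$. Identify $M$ linearly with $K\oplus E$ so that $\pi$ is the second coordinate. Then $M_i=M_i(1)$ for suitable linear maps $\gamma_i:E_i\to K$. For $t>0$, the map $(x,e)\mapsto(tx,e)$ carries each $M_i$ onto $M_i(t)$. Hence the family \eqref{model} is increasing. It is not regular at $E$, because a map $A$ as in Lemma~\ref{fail} would give the lifting $e\mapsto(Ae,e)$ of the identity.

\emph{Step 2: regularity elsewhere.} Let $D\not\cong E$ be an indecomposable increasing system. Give $M$ an inner product, and let $P_i(t)$ be the orthogonal projection with kernel $M_i(t)$. The operators
\[
\Phi_t:\cL(D,M)\to\bigoplus_i\cL(D_i,M),\qquad\Phi_tT=(P_i(t)T|_{D_i})_i,
\]
depend continuously on $t\in[0,1]$. Moreover,
\[
\dim\ker\Phi_t=\dim H(D,(K_i))+\dim H(D,(E_i)).
\]
For $t=0$ this is clear, and for $t>0$ it follows from the lifting property. So $\Phi_t$ has constant rank. By compactness, there is $C$ such that $\dist(T,\ker\Phi_t)\le C\|\Phi_tT\|$ for all $T$ and $t$.

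Let $P_i=\bigoplus_nP_i(1/n)$, a bounded projection on $Y$ with kernel $V_i$. Define $\Phi T=(P_iT|_{D_i})_i$ for $T\in\cL(D,Y)$. Then $\ker\Phi=H(D,\cV)$, and summing the above estimate over the coordinates shows that $\ran\Phi$ is closed. If $S(D_i)\subset V_i^\pp+Y$ for all $i$, then $\Phi^{**}S\in\bigoplus_i\cL(D_i,Y)$. Closed ranges are Tauberian, so $S\in\cL(D,Y)+H(D,\cV)^\pp$. Thus $\cV$ is regular at $D$.

\emph{Step 3: arbitrary sets.} Given a set $\mathcal A$ of classes, take the $\ell_2$-sum over $E\in\mathcal A$ of the spaces $Y_E$ and the families $\cV_E$ just constructed. Biduals, biannihilators and spaces of morphisms are the corresponding $\ell_2$-sums, up to equivalent norms. So the sum is not regular at any member of $\mathcal A$.

Suppose that all summands are regular at $D$, and let $S=(S_E)$ be as in Definition~\ref{reg}. Put $H_E=H(D,\cV_E)$, and choose $T_E\in\cL(D,Y_E)$ with $S_E-T_E\in H_E^\pp$. Since
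\[
\dist(T_E,H_E)=\dist(T_E,H_E^\pp)\le\|S_E\|,
\]
we may assume that $\|T_E\|\le2\|S_E\|$. Then $(T_E)$ maps $D$ into the $\ell_2$-sum and gives the required decomposition of $S$.
\end{proof}

\section{Applications to Bounded Approximation Properties}

Let $\cU$ be a family of closed subspaces of $X$. Extending the definitions for pairs in \cite{FJP,O}, say that $(X,\cU)$ has the \emph{$\lambda$-bounded approximation property} if the following holds. For every finite-dimensional $E\subset X$ and $\eps>0$, some $S\in\cF(X,X)$ of norm at most $\lambda+\eps$ fixes $E$ pointwise and leaves every $U_i$ invariant. If $S$ can be taken to be a projection, we speak of the \emph{$\pi_\lambda$-property}. The next result extends \cite[Corollaries 4.1, 4.3 and 4.6]{O}, for instance to all families as in Corollary~\ref{closed}.

\begin{cor}\label{bap}
Let $\cU$ be a regular family in $X$.

{\rm(a)} If $(X^*,\cU^\perp)$ has the $\lambda$-bounded approximation property or the $\pi_\lambda$-property, then the operators in the definition can be taken to be adjoints of finite-rank operators on $X$ leaving every $U_i$ invariant.

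{\rm(b)} If $\cU^\perp$ is also regular, then each of the two properties passes from $(X^{**},\cU^\pp)$ to $(X,\cU)$ with the same $\lambda$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{conj} for (a), and Theorem~\ref{plr} for (b), to the operators given by the hypothesis. In (b), assertion $3^\circ$ shows that $T$ fixes $E\subset X$ pointwise.
\end{proof}

Can the bidual in (b) be replaced by the dual? For the $\pi_\lambda$-property this is left open in \cite[Section 4]{O}, even without subspaces. The following complex space gives a negative answer. The obstruction is the one that prevents the Toeplitz algebra from being quasidiagonal; compare \cite{JOR} for results on completely bounded maps.

\begin{thm}
Let $X$ be the $C^*$-algebra generated by the unilateral shift $s$ on $\ell_2$. Then $X^*$ has the $\pi_1$-property, but $X$ does not.
\end{thm}

\begin{proof}
(a) The compact operators $\mathcal K$ form an ideal of $X$ with quotient $C(\mathbb T)$. Hence $X^*=\mathcal K^*\oplus_1C(\mathbb T)^*$. Each summand has a net of finite-rank contractive projections converging pointwise to the identity: matrix truncations on the trace class, and conditional expectations on the $L_1$-space $C(\mathbb T)^*$. By the standard perturbation argument \cite[Lemma 2.4]{JRZ}, $X^*$ has the $\pi_1$-property.

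(b) Let $e_{jk}$, $j,k\ge0$, be the matrix units, so that $se_{jk}=e_{j+1,k}$. Let $\Sigma$ consist of the real and imaginary parts of $s,e_{00},e_{11},e_{01}$. Suppose that $X$ has the $\pi_1$-property. Then there are finite-rank projections $P_n$ with $\|P_n\|\to1$ which fix $1$, $e_{20}$, and $h,h^2$ for all $h\in\Sigma$.

Put $J_ax=ax+xa$. Along any free ultrafilter, $(P_n)$ induces a unital contraction $P$ on the ultrapower $C^*$-algebra. Such a map is positive, so Kadison's inequality \cite{Ka} gives $P(x^2)\ge(Px)^2$ for self-adjoint $x$. We use the usual multiplicative domain argument. Replacing $x$ by $x+th$, where $h\in\Sigma$, we get
\[
P(x^2)-(Px)^2+t(PJ_hx-J_hPx)\ge0\qquad(t\in\mathbb R).
\]
Thus $PJ_h=J_hP$. It follows that $\|P_nB-BP_n\|\to0$ for every $B$ in the unital algebra generated by the $J_h$, $h\in\Sigma$.

(c) Put $p=1-e_{00}-e_{11}$. Decomposing $x$ into blocks with respect to $e_{00},e_{11},p$, we find that
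\[
J_{e_{00}}(2-J_{e_{00}})(1-J_{e_{11}})x=pxe_{00}+e_{00}xp .
\]
Applying $J_{e_{10}}J_{e_{01}}$ to this element gives $pxe_{00}$. So the algebra in (b) contains the projection $Cx=pxe_{00}$. Its range is the Hilbert space with orthonormal basis $(e_{k0})_{k\ge2}$. Since $e_{00}s=0$, we have $J_se_{k0}=e_{k+1,0}$. Hence $B=J_sC+1-C$ is bounded below, and $e_{20}$ does not belong to its range, which is closed.

For $x\in\ran P_n$ we have $\|P_nBx-Bx\|\le\eps_n\|x\|$, where $\eps_n\to0$. So, for large $n$, the operators $P_nB$ on the finite-dimensional spaces $\ran P_n$ are uniformly bounded below, and therefore onto. Consequently $e_{20}=P_nBx_n$ for a bounded sequence $x_n\in\ran P_n$. Then $Bx_n\to e_{20}$, a contradiction.
\end{proof}

\end{document}
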